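# A recursion for the Thom series of function singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fehér and Matszangosz proved that the Schur coefficients of the stable Thom polynomial of a contact function singularity depend polynomially on the number of variables, with explicit degree bounds. Their proof rests on Kazarian's theory of Legendre characteristic classes. We give a short proof of the whole theorem, including its assertions for few variables, without that theory. The map $f\mapsto f+y^2$ is transversal to the contact orbits. This gives a unitriangular recursion for the Schur coefficients, and the theorem follows by summation. As a complement, we show that every nonzero coefficient attains its degree bound, which answers a question of Fehér and Matszangosz.

## 1. Introduction

### Thom polynomials and stabilization

We work over $\mathbb C$. The Thom polynomial [Tho55] of a contact singularity $\eta\subset J^k(n,p)$ expresses the class of the $\eta$-locus of a generic map through the Chern classes of the source and the target. By a theorem of Damon [Dam72], it is a specialization of a polynomial $\operatorname{Tp}(\eta)$ in the quotient Chern classes, the *stable Thom polynomial*.

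One can ask how $\operatorname{Tp}(\eta)$ changes with the relative codimension $p-n$. For $p\ge n$, Fehér and Rimányi [FR07] answered this by pulling back classes along $f\mapsto(f,0)$, and so arrived at the notion of Thom series.

### The structure theorem for function singularities

For $p=1$ the natural operation is $f\mapsto f+y^2$, where $y$ is a new variable. Write $\eta(-r)$ for the resulting version of $\eta$ in $r+1$ variables. The first nontrivial example [FK06, §6] is
$$\operatorname{Tp}(A_2(-r))=(r+1)s_{r+2}+2s_{r+1,1}.$$
Fehér and Matszangosz found the general pattern. Theorem 3.1 below is the full statement, which also covers small $r$.

**Theorem** ([FM26, Theorem 4.1]). *Let $\eta$ be a function singularity with $\operatorname{codim}\eta(-r)=r+\gamma$. There are polynomials $g_{\alpha,i}$ of degree at most $i$ such that*
$$\operatorname{Tp}(\eta(-r))=\sum_{|\alpha|+i+1=\gamma}g_{\alpha,i}(r)\,s_{r+1+i,\alpha}\qquad\text{for } r\ge\gamma-2.$$

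To our knowledge, theirs is the only earlier proof. Its main input is Kazarian's structure theorem [Kaz03], which obtains the Thom polynomials for all $r$ from a single Legendre characteristic class. The ring of these classes comes from the cohomology of Lagrange Grassmann bundles; see [MPW11, §4]. The authors show that the generators of this ring specialize polynomially in $r$, and then apply the factorization theorem for Schur polynomials.

### A direct proof

We construct no universal class, and only compare $n$ variables with $n+1$. Let $t_\alpha(n)$ be the coefficient of $s_{n+i,\alpha}$ in $\operatorname{Tp}(\eta(1-n))$. We show that
$$t_\alpha(n)=\sum_{\beta/\alpha\text{ a vertical strip}}\left(-\tfrac12\right)^{|\beta|-|\alpha|}t_\beta(n+1)\qquad\text{for }n\ge\alpha_1 .$$
So the first difference of $t_\alpha$ is a combination of the $t_\beta$ with larger $\beta$. Polynomiality, the degree bound and the range of validity follow from this by one induction.

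Damon's theorem enters only as the definition of $\operatorname{Tp}$. Beyond it we use basic properties of equivariant classes, the Jacobi–Trudi formulas and the branching rule. The case of the factorization theorem that we need is proved by a column operation.

The plan of pulling back along a stabilization map is taken from [FR07, §§2 and 5]. It is well known that the new variable must carry half the weight of the target. This underlies the square root twists in [HT84] and [MPW11], and [FM26, Appendix A] uses it to set up restriction equations. Our contribution is the recursion, and the observation that it suffices for the theorem.

### Computations

The recursion also determines the coefficient of $r^i$ in $g_{\alpha,i}$. Together with a positivity theorem of Pragacz and Weber, this shows that $g_{\alpha,i}$ is either zero or of degree exactly $i$ (Theorem 5.3), which settles [FM26, §14, Problem (2)]. The proof of the structure theorem does not depend on this complement.

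Sections 2 and 3 contain the notation, the Schur lemma and the precise statement. The proof is in Section 4, and Section 5 contains the complements. In Appendix A we check that the usual definition of stabilization behaves as expected for arbitrary invariant subvarieties.

# Part 1. Theory

## 2. Thom polynomials with one-dimensional target

### 2.1. Notation

Fix $k\ge2$. The jet space $J^k(n,1)$ is the maximal ideal $\mathfrak m_n$ of $\mathbb C[x_1,\dots,x_n]/(x_1,\dots,x_n)^{k+1}$. The contact group $\mathcal K_n$ is the connected algebraic group of transformations $f\mapsto w\cdot(f\circ\varphi)$, where $w$ is a unit and $\varphi$ is a coordinate change.

A *function singularity* is an irreducible closed $\mathcal K_n$-invariant subvariety $\eta\subsetneq J^k(n,1)$. (Theorem 3.1 extends to reducible ones of pure codimension by additivity.) The submersions form one dense orbit, so $\eta$ lies in
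$$V_n:=\mathfrak m_n^2 .$$

The torus $(\mathbb C^*)^n\times\mathbb C^*$ acts by $f\mapsto\theta f(\tau_1x_1,\dots,\tau_nx_n)$. Let $z_j$ and $u$ be the weights of the characters $\tau_j$ and $\theta$. Thus the Chern roots of the source are the $-z_j$, and that of the target is $u$. The *Thom polynomial* of $\eta$ is the equivariant class $[\eta\subset J^k(n,1)]\in\mathbb Z[z_1,\dots,z_n,u]$. The weights of $J^k(n,1)/V_n$ are the $u+z_j$, so
$$[\eta\subset J^k(n,1)]=E_n\cdot[\eta\subset V_n],\qquad E_n:=\prod_{j=1}^n(u+z_j).\tag{2.1}$$

Damon's theorem [Dam72] attaches to $\eta$ the stable Thom polynomial $\operatorname{Tp}(\eta)\in\mathbb Z[c_1,c_2,\dots]$, where $\deg c_m=m$. We use two of its properties: it is homogeneous of degree $\operatorname{codim}(\eta\subset J^k(n,1))$, and
$$\rho^{n\to1}(\operatorname{Tp}(\eta))=[\eta\subset J^k(n,1)].\tag{2.2}$$
Here $\rho^{n\to1}$ is the graded ring homomorphism given by
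$$1+c_1+c_2+\cdots\;\mapsto\;\frac{1+u}{\prod_{j=1}^n(1-z_j)}.$$

### 2.2. Reading off the Schur coefficients

As in [FM26], put $s_\lambda=\det[c_{\lambda^T_p+q-p}]$, where $\lambda^T$ is the conjugate partition. These form a basis of $\mathbb Z[c_1,c_2,\dots]$. We write $s_\lambda(z_1,\dots,z_n)$ for the ordinary Schur polynomial. It vanishes if $\lambda$ has more than $n$ parts, and the remaining ones are linearly independent.

The next lemma is classical. Part (i) is a case of the factorization formula [BR87], and part (ii) goes back to [Pra88].

**Lemma 2.1.**

(i) *If $i\ge0$ and $(n+i,\alpha)$ is a partition, then*
$$\rho^{n\to1}(s_{n+i,\alpha})=E_n\,u^i\,s_{\alpha^T}(z_1,\dots,z_n).$$
*In particular this is zero if $\alpha_1>n$.*

(ii) *If $E_n$ divides $\rho^{n\to1}(T)$, then no $s_\lambda$ with $\lambda_1<n$ occurs in $T$.*

*Proof.* By the Jacobi–Trudi formulas [Mac95, I, (3.4) and (3.5)],
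$$\rho^{n\to1}(s_\lambda)=\det[h_{\lambda_p+q-p}],\qquad\text{where}\quad\sum_m h_m=\frac{\prod_j(1+z_j)}{1-u}.$$
Hence $h_m-uh_{m-1}$ is the elementary symmetric polynomial $e_m=e_m(z)$, and $h_{n+i}=u^iE_n$ for $i\ge0$.

(i) Going from right to left, subtract from each column $u$ times its left neighbour. The first row becomes $(u^iE_n,0,\dots,0)$. The minor complementary to its first entry becomes $\det[e_{\alpha_p+q-p}]=s_{\alpha^T}(z)$.

(ii) Set $u=z_n=0$. This kills $E_n$ and sends $\rho^{n\to1}(s_\lambda)$ to $s_{\lambda^T}(z_1,\dots,z_{n-1})$. These polynomials vanish for $\lambda_1\ge n$ and are linearly independent for $\lambda_1<n$. ∎

## 3. The Thom series of a function singularity

### 3.1. Adding a square

Write $y=x_{n+1}$, and let
$$\sigma:V_n\to V_{n+1},\qquad\sigma(f)=f+y^2$$
be the *quadratic unfolding*. A function singularity $\eta=\eta_{n_0}\subset V_{n_0}$ has a version $\eta_n\subset V_n$ for every $n\ge1$. For $n\ge n_0$, let $\eta_{n+1}$ be the closure of $\mathcal K_{n+1}\cdot\sigma(\eta_n)$. For $n<n_0$, let $\eta_n=\sigma^{-1}(\eta_{n+1})$. The latter may be empty, and then its classes are zero. For all $n\geq 1$ we have
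$$\sigma^{-1}(\eta_{n+1})=\eta_n.\tag{3.1}$$
This is the familiar fact that $f$ and $f+y^2$ have the same singularity type; a proof is in Appendix A.

The nonempty $\eta_n$ all have the same codimension $d$ in $V_n$ (see Lemma 4.1). Following [FM26], we put
$$\operatorname{Tp}(\eta(-r)):=\operatorname{Tp}(\eta_{r+1}),\qquad\gamma:=d+1,$$
so that $\operatorname{Tp}(\eta(-r))$ has degree $r+\gamma$.

### 3.2. The statement

We number the parts of $\alpha$ from $1$, whereas [FM26] numbers them from $2$.

**Theorem 3.1** (Fehér–Matszangosz). *For every function singularity $\eta$ there are polynomials $g_{\alpha,i}\in\mathbb Q[r]$ of degree at most $i$, indexed by partitions $\alpha$ and integers $i\ge0$ with $|\alpha|+i+1=\gamma$, that have the following properties. For an integer $r\ge0$ put*
$$\operatorname{Ts}_\eta(r)=\sum_{|\alpha|+i+1=\gamma}g_{\alpha,i}(r)\,s_{r+1+i,\alpha},$$
*dropping the terms whose index is not a partition.*

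1. *If $r\ge\gamma-2$, then no term is dropped and $\operatorname{Tp}(\eta(-r))=\operatorname{Ts}_\eta(r)$.*
2. *The same equality holds for $r=\gamma-3$.*
3. *For every $r\ge0$ the equality holds modulo $\ker\rho^{r+1\to1}$. Moreover, if $\alpha_1\le r+1$, then the coefficient of $s_{r+1+i,\alpha}$ in $\operatorname{Tp}(\eta(-r))$ is $g_{\alpha,i}(r)$.*

**Example 3.2.** The range of exact equality cannot be enlarged in general. For $A_4$ we have $\gamma=4$ and $g_{(2),1}(r)=30r+14$, but the coefficient of $s_{2,2}$ in $\operatorname{Tp}(A_4(0))$ is $10$; see [FM26, §4.2].

## 4. From transversality to the Thom series

### 4.1. Restriction along the quadratic unfolding

**Lemma 4.1.** *The map $\sigma$ is transversal to every $\mathcal K_{n+1}$-orbit in $V_{n+1}$. Consequently, if $Z\subset V_{n+1}$ is a function singularity, then $\sigma^{-1}(Z)$ is empty or of the same pure codimension as $Z$, and*
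$$[\sigma^{-1}(Z)\subset V_n]=[Z\subset V_{n+1}]\big|_{z_{n+1}=-u/2}.$$

*Proof.* We have $V_{n+1}=V_n\oplus y\,\mathfrak m_{n+1}$, and the first summand is the image of $d\sigma$. For $b\in\mathfrak m_{n+1}$, the coordinate change $y\mapsto y+\varepsilon b$ moves $f+y^2$ with initial velocity $2yb$. So the second summand is tangent to the orbit, which proves transversality.

The regular part of $Z$, the regular part of its singular locus, and so on, are unions of orbits. Hence $\sigma$ is transversal to all these strata. It follows that the codimension is preserved, and that $\sigma^*[Z]=[\sigma^{-1}(Z)]$ for any torus for which $\sigma$ is equivariant. Take the subtorus $\theta\tau_{n+1}^2=1$, which fixes $y^2$. Restricting to it imposes the relation $u+2z_{n+1}=0$. ∎

Put $P_n(z_1,\dots,z_n;u):=[\eta_n\subset V_n]$. Lemma 4.1 and (3.1) give
$$P_n(z_1,\dots,z_n;u)=P_{n+1}(z_1,\dots,z_n,-u/2;u).\tag{4.1}$$

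### 4.2. The recursion

By (2.1) and (2.2), $\rho^{n\to1}(\operatorname{Tp}(\eta_n))=E_nP_n$. By Lemma 2.1(ii) we may therefore write
$$\operatorname{Tp}(\eta_n)=\sum_\alpha t_\alpha(n)\,s_{n+d-|\alpha|,\alpha},\tag{4.2}$$
where the sum is over the $\alpha$ with $|\alpha|\le d$ for which the index is a partition. Lemma 2.1(i) then gives
$$P_n=\sum_{|\alpha|\le d,\ \alpha_1\le n}t_\alpha(n)\,u^{d-|\alpha|}s_{\alpha^T}(z_1,\dots,z_n).\tag{4.3}$$

Write $\alpha\preceq\beta$ if $\beta/\alpha$ is a vertical strip, that is, if $\beta_p-\alpha_p\in\{0,1\}$ for all $p$. Write $\alpha\prec\beta$ if in addition $\alpha\ne\beta$.

**Proposition 4.2.** *If $|\alpha|\le d$ and $n\ge\max(1,\alpha_1)$, then*
$$t_\alpha(n+1)-t_\alpha(n)=-\sum_{\beta\succ\alpha,\ |\beta|\le d}\left(-\tfrac12\right)^{|\beta|-|\alpha|}t_\beta(n+1).\tag{4.4}$$

*Proof.* The branching rule [Mac95, I, §5] says that
$$s_{\beta^T}(z_1,\dots,z_{n+1})=\sum_{\alpha\preceq\beta}z_{n+1}^{|\beta|-|\alpha|}\,s_{\alpha^T}(z_1,\dots,z_n).$$
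Insert this and (4.3) into (4.1), and compare the coefficients of $u^{d-|\alpha|}s_{\alpha^T}(z_1,\dots,z_n)$. All $\beta\succeq\alpha$ with $|\beta|\le d$ occur in the sum for $P_{n+1}$, because $\beta_1\le\alpha_1+1\le n+1$. ∎

### 4.3. Proof of Theorem 3.1

We claim that on the range $n\ge\max(1,\alpha_1)$ the function $t_\alpha(n)$ agrees with a polynomial of degree at most $i:=d-|\alpha|$. We use induction on $i$. For $i=0$ the sum in (4.4) is empty, so $t_\alpha$ is constant. For $i>0$, every $\beta$ in that sum has $d-|\beta|\le i-1$ and $\beta_1\le n+1$. So the first difference of $t_\alpha$ is a polynomial of degree at most $i-1$ on the whole range, and the claim follows.

Put $r=n-1$ and call this polynomial $g_{\alpha,i}(r)$. By (4.2), the difference $\operatorname{Tp}(\eta(-r))-\operatorname{Ts}_\eta(r)$ involves only partitions $(n+i,\alpha)$ with $\alpha_1>n$. Their Schur polynomials lie in $\ker\rho^{n\to1}$ by Lemma 2.1(i). This proves (3).

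Such a partition has two rows of length at least $n+1$, and it has $n+d$ boxes. This forces $d\ge n+2$, that is, $r\le\gamma-4$. Hence the difference is zero for $r\ge\gamma-3$. Finally, if $r\ge\gamma-2$, then $\alpha_1\le d\le n$ for every $\alpha$, so no term is dropped. This proves (1) and (2). ∎

**Remark 4.3.** The argument does not reprove Kazarian's theorem, which says more than is needed here. That theorem writes all the $P_n$ as one polynomial in $u$ and the homogeneous parts of $\prod_j(1+u+z_j)/(1-z_j)$. Any such expression satisfies (4.1), but it is also unchanged when a pair of variables $z,\,-u-z$ is adjoined. The sequence $\sum_{j=1}^n(2z_j+u)^2$ has the first property and not the second.

# Part 2. Computations

## 5. Consequences of the recursion

### 5.1. An example

A single $\operatorname{Tp}(\eta_n)$ with $n\ge d$ supplies all the initial values for (4.4).

**Example 5.1.** For $A_3$ we have $d=2$. Start from the known value in two variables,
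$$\operatorname{Tp}(A_3(-1))=5s_4+11s_{3,1}+6s_{2,2}+6s_{2,1,1}.$$
The coefficients $t_{(2)}=t_{(1,1)}=6$ are constant. The first difference of $t_{(1)}$ is $\frac12(6+6)$, so $t_{(1)}(n)=6n-1$. The first difference of $t_\varnothing$ is $\frac12(6n+5)-\frac14\cdot6=3n+1$, so $t_\varnothing(n)=n(3n-1)/2$. Therefore
$$\operatorname{Tp}(A_3(-r))=\tfrac12(r+1)(3r+2)\,s_{r+3}+(6r+5)\,s_{r+2,1}+6s_{r+1,2}+6s_{r+1,1,1},$$
in agreement with [FM26, Theorem 8.1].

### 5.2. The degree bound is attained

In this subsection only, we use the following positivity result.

**Theorem 5.2** (Pragacz–Weber [PW08, Theorem 5 and Corollary 6]). *Let $C$ be a closed irreducible invariant cone in a polynomial representation of a product of general linear groups. Then the equivariant class of $C$ is a nonnegative combination of products of Schur polynomials, one in the Chern roots of each factor.*

Let $N(\beta/\alpha)$ be the number of standard tableaux of shape $\beta/\alpha$.

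**Theorem 5.3.** *The coefficient of $r^i$ in $g_{\alpha,i}(r)$ equals*
$$\frac1{2^i\,i!}\sum_{\beta\supset\alpha,\ |\beta|=\gamma-1}N(\beta/\alpha)\,g_{\beta,0}.\tag{5.1}$$
*This number is positive unless $g_{\alpha,i}$ is the zero polynomial.*

The idea of testing positivity after a two-parameter twist is borrowed from [MPW11, §§7 and 9].

*Proof.* Abbreviate $g_\alpha=g_{\alpha,d-|\alpha|}$, and let $\ell_\alpha$ be its coefficient of $r^{d-|\alpha|}$. For $i=d-|\alpha|>0$, the terms of degree $i-1$ in (4.4) give $i\,\ell_\alpha=\frac12\sum_\beta\ell_\beta$, where $\beta$ is obtained from $\alpha$ by adding one box. Iterating this gives (5.1).

Let $\beta$ be maximal under inclusion among the partitions with $g_\beta\ne0$. We show that $|\beta|=d$ and $g_\beta>0$. This suffices: it makes every term of (5.1) nonnegative, and any $\alpha$ with $g_\alpha\ne0$ is contained in such a $\beta$.

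Choose $n\ge\max(d,n_0)$ with $g_\beta(n-1)\ne0$. Regard $x$ as a row vector, and let $(M,\xi_1,\xi_2)\in \mathrm{GL}_n\times\mathbb C^*\times\mathbb C^*$ act on $V_n$ by
$$f(x)\mapsto\xi_1^k\,\xi_2^{-1}f(\xi_1^{-1}\xi_2\,xM).$$
On forms of degree $m$, where $2\le m\le k$, this is $\xi_1^{k-m}\xi_2^{m-1}\operatorname{Sym}^mM$. So the representation is polynomial. It acts by contact transformations, so $\eta_n$ is an invariant cone. If $v_1,v_2$ are the weights of $\xi_1,\xi_2$, the class of $\eta_n$ is
$$P_n(z_1+v_2-v_1,\dots,z_n+v_2-v_1;\ kv_1-v_2).$$

Adding the same quantity to all the variables changes $s_\lambda(z)$ only by multiples of $s_\mu(z)$ with $\mu\subsetneq\lambda$ [Mac95, I, §3, Example 10]. By (4.3) and the maximality of $\beta$, the coefficient of $s_{\beta^T}(z)$ in the class above is therefore
$$g_\beta(n-1)\,(kv_1-v_2)^{d-|\beta|}.$$
By Theorem 5.2 this polynomial in $v_1,v_2$ has no negative coefficient. That is possible only if $|\beta|=d$ and the constant $g_\beta$ is positive. ∎

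## Appendix A. Stabilization of invariant subvarieties

We verify (3.1). For single orbits this is the uniqueness part of the splitting lemma; compare [AGZV85, §11]. Lemma 4.1, which we use here, did not depend on (3.1).

**Lemma A.1.**

(i) *If $Z\subset V_{n+1}$ is a function singularity, then $\sigma^{-1}(Z)$ is empty or a function singularity.*

(ii) *If $\eta\subset V_n$ is a function singularity and $Z$ is the closure of $\mathcal K_{n+1}\cdot\sigma(\eta)$, then $\sigma^{-1}(Z)=\eta$.*

*Proof.* (i) The preimage is closed. It is invariant because
$$w\cdot(f\circ\varphi)+y^2=w\cdot\big(f\circ\varphi+(y/\sqrt w)^2\big).$$

For irreducibility we complete the square. Let $U\subset V_{n+1}$ be the open set of jets
$$F=f(x)+y\,b(x)+y^2w(x,y)\quad\text{with}\quad\kappa:=w(0)\ne0.$$
The substitution $y\mapsto y-b/(2\kappa)$ preserves $\kappa$ and replaces $b$ by an element of $b\,\mathfrak m_n$. After $k$ such steps $F$ takes the form $R(F)+y^2\tilde w$, with $R(F)\in V_n$ and $\tilde w$ a unit. Taking $y\sqrt{\tilde w}$ as a new coordinate, we see that $F$ is equivalent to $\sigma(R(F))$.

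The map $R:U\to V_n$ is a morphism and $R\circ\sigma=\mathrm{id}$. Hence $\sigma^{-1}(Z)=R(Z\cap U)$, which is irreducible or empty.

(ii) The variety $Z$ is irreducible, since $\mathcal K_{n+1}$ is connected. The tangent space to the contact orbit of $F$ is the ideal $(F)+\mathfrak m_{n+1}\cdot(\partial_1F,\dots,\partial_{n+1}F)$. For $F=f+y^2$ it equals $T_f(\mathcal K_nf)\oplus y\,\mathfrak m_{n+1}$.

Consider the map $\mathcal K_{n+1}\times\eta_{\mathrm{reg}}\to V_{n+1}$ given by $(g,f)\mapsto g\cdot\sigma(f)$. Its image is dense in $Z$. Its differential at $(1,f)$ has image $T_f\eta\oplus y\,\mathfrak m_{n+1}$, and by equivariance the rank is the same at every point. Therefore
$$\operatorname{codim}(Z\subset V_{n+1})=\operatorname{codim}(\eta\subset V_n).$$
By (i) and Lemma 4.1, $\sigma^{-1}(Z)$ is irreducible of the same dimension as $\eta$. It contains $\eta$, so the two are equal. ∎
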